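\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Exact Thermodynamics of $\CW_N$ Minimal Models\\ at Finite 't Hooft Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the torus partition function of the $\CW_N$ minimal models in the 't Hooft limit, for every coupling $0<\lambda<1$ and every temperature and angular potential. All primaries and descendants are included. At finite $N$ and $k$ the partition function is given exactly by an ideal gas of $N$ fermions with $N+k$ one-particle states. This leads to a closed formula for the large $N$ free energy and for its corrections of order $\log N$ and $N^0$. We prove that the $1/N$ expansion exists to all orders, uniformly in a complex neighbourhood of each physical modulus. Hence there is no phase transition of any order. We also determine the entropy as a function of both conformal weights. It is analytic, strictly concave, and strictly larger than the BTZ entropy. Thermal AdS and the $SL(2,\ZZ)$ black holes appear as non-optimal trial states in a strictly concave variational problem.
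\end{abstract}

\section{Introduction}

The $\CW_N$ minimal models are conjectured to be dual to higher spin gravity in AdS$_3$ when $N$ and the level $k$ are large, with $\lambda=N/(N+k)$ fixed \cite{GG}. Their characters are known explicitly, but their thermodynamics at temperatures of order one has remained out of reach. The number of primaries is exponential in $N$, and each character is an alternating sum of $N!$ theta functions. Many of the primaries are light \cite{GGHR}, so the sparseness argument which fixes the free energy of more conventional holographic CFTs \cite{HKS} is not available.

Banerjee, Castro, Hellerman, Hijano, Lepage-Jutier, Maloney and Shenker \cite{BCH} studied the limit $\lambda=0$. Assuming the continuous orbifold description \cite{GS} and a prescription for its measure, they obtained the partition function of $N-1$ non-compact bosons, which has no Hawking-Page transition. They argued that light states also remove the conventional transition at finite $\lambda$, and left open whether a transition of another kind occurs. The most detailed study of finite $\lambda$ that we know of is by Gaberdiel, Gopakumar and Rangamani \cite{GGR}. They mapped the light primaries to constrained free fermions and found no sign of a transition in that sector. As they stress, a definite answer requires control of the other primaries and of the descendants, for which they gave preliminary estimates.

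In this paper we sum over all the states. Let $g(s,t)$ be the torus partition function of one Dirac fermion with twists $(s,t)$ around the two cycles. We will prove that
\be\label{intro}
\lim_{N\to\infty}\frac1N\log Z=\min_{\mu\in\mathbb R}\left[\frac1\lambda\int_0^1\!\!\int_0^1 ds\,dt\,\log\big(1+e^{\mu}g(s,t)\big)-\mu\right].
\ee
This is the free energy of an ideal Fermi gas at filling fraction $\lambda$. It is analytic in the coupling, the temperature and the angular potential, so there is no phase transition. The full statement, with its $1/N$ corrections, is equation \eqref{main}. The only input from conformal field theory is the standard character formula and the diagonal modular invariant. In particular the result of \cite{BCH} follows, with its normalization, without the orbifold conjecture.

Several of the tools have a history. Chang and Yin \cite{CY} wrote the finite $N$ partition function as a Weyl-antisymmetrized Narain sum. Individual characters count cylindric partitions \cite{FW}, for which determinant formulas are known \cite{GK}. The description of Chern-Simons states on a torus by fermions with a toroidal phase space is due to \cite{EMSS,Douglas}, and was applied to thermal vector models in \cite{AGGMY}. Rewriting a partition function as an ideal Fermi gas and expanding semiclassically is the strategy used for ABJM theory in \cite{MP}. What is new here is the Fermi gas representation of the complete modular invariant, and its consequences at large $N$.

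In section \ref{sec:cft} we derive this representation, take the 't Hooft limit and extract the density of states. Section \ref{sec:grav} compares the answer with the classical saddles of AdS$_3$ gravity and identifies the dominant representations. Section \ref{sec:disc} describes what remains open. The estimates that justify the large $N$ limit are proved in appendices \ref{app:det} and \ref{app:saddle}.

\section{Finite coupling analysis in (1+1) dimensions}\label{sec:cft}

We consider the diagonal modular invariant of the coset $SU(N)_k\times SU(N)_1/SU(N)_{k+1}$. With $p=N+k$, $p'=p+1$ and $\lambda=N/p$, the central charge is
\be\label{c}
c=N-1-\frac{N(N^2-1)}{pp'}=N(1-\lambda^2)-1+\lambda^3+O(1/N)~.
\ee
We keep the left and right moduli independent,
\be
Z(\tau,\tau')=\Tr\, e^{2\pi i\tau(L_0-c/24)}\,e^{2\pi i\tau'(\bar L_0-c/24)}~,\qquad \im\tau,\ \im\tau'>0~.
\ee
We call $(\tau,\tau')$ \emph{physical} in either of two cases:
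\be\label{phys}
\text{(E)}\quad \tau'=-\bar\tau~,\qquad\qquad \text{(R)}\quad \tau=\frac{i\beta_L}{2\pi}~,\quad \tau'=\frac{i\beta_R}{2\pi}~,\quad \beta_L,\beta_R>0~.
\ee
Case (E) is a Euclidean torus of arbitrary shape. Case (R) is the thermal ensemble with a real angular velocity. They meet at $\beta_L=\beta_R=\beta=1/T$.

Two free field partition functions will appear. The first is that of a non-compact boson,
\be
Z_B=\frac{1}{\sqrt\omega\,\eta(\tau)\eta(\tau')}~,\qquad \omega=-i(\tau+\tau')~,
\ee
where $\re\omega>0$. The second is that of a twisted Dirac fermion,
\be\label{g}
g(s,t)=\frac{\vartheta(s,t|\tau)\,\vartheta(s,-t|\tau')}{\eta(\tau)\eta(\tau')}~,\qquad
\vartheta(s,t|\tau)=\sum_{j\in\ZZ}e^{i\pi\tau(j+s)^2+2\pi ijt}~.
\ee
The function $g$ has period one in $s$ and $t$. An unadorned $\int$ will denote the integral over this unit torus.

We now recall the characters. For $a\in\ZZ^N$ write $|a|=\sum_i a_i$ and $a^\perp=a-|a|\one/N$, where $\one=(1,\dots,1)$. Let
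\be
\CA_p=\{a\in\ZZ^N:\ a_1>a_2>\dots>a_N>a_1-p\}~.
\ee
For $a\in\CA_p$ we have $a^\perp=\Lambda_++\hat\rho$, where $\hat\rho$ is the Weyl vector and $\Lambda_+$ is the level $k$ integrable weight with Dynkin labels $a_i-a_{i+1}-1$. Every such weight arises, and it determines $a$ up to multiples of $\one$. In the same way $b\in\CA_{p'}$ labels a level $k+1$ weight $\Lambda_-$. With $q=e^{2\pi i\tau}$, one has \cite{BS,CY}
\begin{align}
\chi_{\Lambda_+,\Lambda_-}(\tau)&=\frac1{\eta(\tau)^{N-1}}\sum_{w\in S_N}\ \sum_{n\in\ZZ^N,\,|n|=0}\epsilon(w)\,q^{\|p'(wa^\perp+pn)-pb^\perp\|^2/2pp'}~,\label{char}\\
Z&=\frac1N\sum_{\Lambda_+,\Lambda_-}\chi_{\Lambda_+,\Lambda_-}(\tau)\,\chi_{\Lambda_+,\Lambda_-}(\tau')~.\label{diag}
\end{align}
The factor $1/N$ accounts for the field identifications.

The sum \eqref{char} would be a determinant if the direction $\one$ were not projected out. We therefore restore that direction, along with two twists $x,y\in[0,1]$ whose integrals will remove it again exactly. For integers $u,v$ let
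\be
E_\tau(u,v)=\exp\left(\frac{i\pi\tau}{pp'}\,(p'u-pv+x)^2\right).
\ee
Define a $p\times p'$ matrix $M$, with $0\le u<p$ and $0\le v<p'$, and a $p\times p$ matrix $K$ by
\be\label{K}
M_{uv}(\tau,y)=\frac1{\eta(\tau)}\sum_{n\in\ZZ}E_\tau(u+pn,v)\,e^{2\pi iny}~,\qquad K=M(\tau,y)\,M(\tau',-y)^{T}~.
\ee
Let $e_N(K)$ be the coefficient of $z^N$ in $\det(1+zK)$. This is the partition function of $N$ free fermions with one-particle density matrix $K$. We claim that, for all $N$, $k$, $\tau$ and $\tau'$,
\be\label{exact}
\boxed{\ Z=\sqrt{\frac{N}{pp'}}\ \frac1{Z_B}\int_0^1\!\!\int_0^1dx\,dy\ e_N(K)~.\ }
\ee

To prove this, define for $a\in\CA_p$ and $b\in\CA_{p'}$
\be\label{X}
\begin{split}
X_{a,b}(\tau)&=\frac1{\eta(\tau)^{N}}\sum_{w}\sum_{|n|=0}\epsilon(w)\,q^{\|p'(wa+pn)-pb+x\one\|^2/2pp'}\\
&=\chi_{\Lambda_+,\Lambda_-}(\tau)\ \frac{q^{(p'|a|-p|b|+Nx)^2/2Npp'}}{\eta(\tau)}~.
\end{split}
\ee
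In the second line we split off the component along $\one$. Let $Ja=(a_N+p,a_1,\dots,a_{N-1})$, and similarly on $\CA_{p'}$. The map $J$ generates a free action of $\ZZ$ on $\CA_p$, with $J^Na=a+p\one$. An orbit consists of the runs of $N$ consecutive elements of the set $\{a_i\}+p\ZZ$. It therefore contains exactly one vector with all entries in $\{0,\dots,p-1\}$. Thus $\CA_p/J$ and $\CA_{p'}/J$ label the choices of $N$ rows and $N$ columns of $M$.

Write $Ja=Ca+p\,\mathbf e_1$ and $Jb=Cb+p'\mathbf e_1$, where $C$ is a cyclic permutation of sign $(-1)^{N-1}$. The substitution $w\to C^{-1}wC$, $n\to C^{-1}(n+w\mathbf e_1-\mathbf e_1)$ shows that $X_{Ja,Jb}=X_{a,b}$.

The minor $\det(M_{a_ib_j})$ is the first line of \eqref{X}, with $n$ unrestricted and weighted by $e^{2\pi i|n|y}$. The vectors $wa+pn$ with $|n|=m$ are exactly the vectors $w'J^ma+pn'$ with $w'=wC^{-m}$ and $|n'|=0$. Hence
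\be
\det(M_{a_ib_j})=\sum_{m\in\ZZ}(-1)^{m(N-1)}e^{2\pi imy}\,X_{J^ma,b}~.
\ee
By the Cauchy-Binet formula, $e_N(K)$ is the sum of products of corresponding minors of $M(\tau,y)$ and $M(\tau',-y)$. The $y$ integral equates the two values of $m$, so
\be\label{ysum}
\int_0^1dy\,e_N(K)=\sum_{a\in\CA_p}\ \sum_{b\in\CA_{p'}/J}X_{a,b}(\tau)X_{a,b}(\tau')
=\frac1N\sum_{a\in\CA_p}\ \sum_{b\in\CA_{p'}/J^N}X_{a,b}(\tau)X_{a,b}(\tau')~.
\ee
At fixed $\Lambda_\pm$ the last sum runs over $a=a^0+l\one$ with $l\in\ZZ$, and $b=b^0+l'\one$ with $0\le l'<p'$. Since $p$ and $p'$ are coprime, $p'l-pl'$ takes each integer value once. By \eqref{X}, the sum over this integer and the integral over $x$ combine into
\be
\frac1{\eta(\tau)\eta(\tau')}\int_{-\infty}^\infty dx\,e^{-\pi\omega Nx^2/pp'}=\sqrt{\frac{pp'}N}\,Z_B~.
\ee
This factor is independent of $\Lambda_\pm$, and what multiplies it is \eqref{diag}. This proves \eqref{exact}.

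\subsection{The one-particle problem}

Identify $\mathbb C^p$ with the functions on $\ZZ$ obeying $\psi(u+p)=e^{-2\pi iy}\psi(u)$. Using $E_\tau(u+p,v+p')=E_\tau(u,v)$ to unfold the sum over $v$ in \eqref{K}, we find
\be\label{unfold}
(K\psi)(u)=\frac1{\eta(\tau)\eta(\tau')}\sum_{m\in\ZZ}\sum_{v\in\ZZ}E_\tau(u,v)\,E_{\tau'}(u+m,v)\,\psi(u+m)~.
\ee
For $r>0$ and real $\zeta$, Poisson summation gives
\be\label{poisson}
\sum_{v\in\ZZ}e^{\frac{i\pi}r\left[\tau(\zeta-v)^2+\tau'(\zeta+rm-v)^2\right]}=\sqrt{\frac r\omega}\,\sum_{n\in\ZZ}e^{-\pi rQ(m,n)}\,e^{2\pi in(\zeta+rm/2)}~,
\ee
where
\be
Q(m,n)=\frac{(n+m\tau)(n-m\tau')}{\omega}~.
\ee
The real part of $Q$ is positive definite, because $\re Q^{-1}=\im\tau/|n+m\tau|^2+\im\tau'/|n-m\tau'|^2$.

The sum in \eqref{unfold} is the case $r=p'/p$, $\zeta=ru+x/p$. Setting $\hbar=1/p$, so that $r=1+\hbar$, we obtain
\be\label{KW}
K=Z_B\sqrt{1+\hbar}\,\sum_{m,n}(-1)^{mn}e^{-\pi(1+\hbar)Q(m,n)}\,W_{m,n}~,
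\ee
with $(W_{m,n}\psi)(u)=e^{2\pi in(u+x+m/2)/p}\,\psi(u+m)$. These are unitary clock and shift matrices. They obey
\be\label{weyl}
W_{m,n}W_{m',n'}=e^{i\pi\hbar(mn'-nm')}W_{m+m',n+n'}~,\qquad \Tr W_{m,n}=0\ \ \text{unless } m,n\in p\ZZ~.
\ee
So the linear map $\Op:e^{2\pi i(ns-mt)}\mapsto W_{m,n}$ is Weyl quantization on the $(s,t)$ torus.

On the other hand, \eqref{poisson} with $r=1$ and $\zeta=s$ gives the Fourier series of \eqref{g},
\be\label{gF}
g=Z_B\sum_{m,n}(-1)^{mn}e^{-\pi Q(m,n)}\,e^{2\pi i(ns-mt)}~.
\ee
Comparing the two expressions, we conclude that
\be\label{symbol}
K=\Op(g_\hbar)~,\qquad g_\hbar=\sqrt{1+\hbar}\ e^{\hbar\CD}g~,\qquad \CD=\frac{(\partial_s-\tau\partial_t)(\partial_s+\tau'\partial_t)}{4\pi\omega}~.
\ee
The 't Hooft limit is therefore the classical limit of the one-particle problem, and $g$ is the classical Boltzmann weight.

We will need the following property of this weight.

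\medskip\noindent
(P) \emph{At physical moduli, $\re g\geq0$, with strict inequality almost everywhere. Moreover $g$ and $\bar g$ have the same distribution on the torus.}
\medskip

In case (E) this is clear, since $g=|\vartheta/\eta|^2$. In case (R), each of $t\to-t$ and $s\to-s$ conjugates $g$. This gives the second statement, and reduces the first to $0\le s<\frac12$ and $0\le t\le\frac12$. The triple product identity reads
\be\label{triple}
\frac{\vartheta(s,t|\tau)}{\eta(\tau)}=q^{\frac{s^2}2-\frac1{24}}\prod_{n\ge1}\big(1+q^{n-\frac12+s}e^{2\pi it}\big)\big(1+q^{n-\frac12-s}e^{-2\pi it}\big)~.
\ee
The function $\alpha(r)=\arg(1+re^{2\pi it})$ is non-decreasing on $0\le r<1$, with values in $[0,\pi/2)$. For imaginary $\tau$,
\be
-\arg\vartheta=\alpha(q^{\frac12-s})-\alpha(q^{\frac12+s})+\alpha(q^{\frac32-s})-\dots
\ee
is thus an alternating series with non-increasing terms, and lies in $[0,\pi/2)$. The argument of $g$ is the difference of two such numbers, one for $\beta_L$ and one for $\beta_R$. So $|\arg g|<\pi/2$, which proves (P).

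\subsection{The 't Hooft limit}

Define
\be
\Phi(\mu)=\int\log(1+e^\mu g)~.
\ee
At physical moduli and real $\mu$, property (P) lets us write
\be\label{Phireal}
\Phi(\mu)=\frac12\int\log\big(1+2e^\mu\re g+e^{2\mu}|g|^2\big)~.
\ee
The coefficients inside the logarithm are positive almost everywhere. Hence $\Phi''>0$, and $\Phi'$ increases from $0$ to $1$. For each $0<\lambda<1$ there is a unique real $\mu_*$ with $\Phi'(\mu_*)=\lambda$. We set
\be\label{f}
\Phi_*=\Phi(\mu_*)~,\qquad \kappa=\Phi''(\mu_*)~,\qquad f=\frac{\Phi_*}\lambda-\mu_*~.
\ee
Thus $f$ is the right side of \eqref{intro}. Since $\re(1+e^{\mu_*}g)\ge1$, the function $\Phi$ is holomorphic in $(\mu,\tau,\tau')$ nearby. Since $\kappa>0$, the implicit function theorem shows that $\mu_*$, $\Phi_*$, $\kappa$ and $f$ extend holomorphically in $(\lambda,\tau,\tau')$.

In appendix \ref{app:det} we show that, uniformly in $x$ and $y$,
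\be\label{grand}
\log\det(1+e^\mu K)=\Big(p+\frac12\Big)\Phi(\mu)+\frac{\Phi_2(\mu)}p+\frac{\Phi_3(\mu)}{p^2}+\dots
\ee
whenever $1+e^\mu g$ avoids $(-\infty,0]$. In appendix \ref{app:saddle} we show that the contour integral for $e_N(K)$ is dominated by the single saddle $\mu_*$. Inserting the outcome in \eqref{exact} gives our main result.

\medskip\noindent
\emph{Fix $\lambda_0\in(0,1)$ and a physical point $(\tau_0,\tau_0')$. There are an interval around $\lambda_0$ and a neighbourhood of $(\tau_0,\tau_0')$ in $\mathbb C^2$, both independent of $N$, on which}
\be\label{main}
\boxed{\ Z=\frac{\lambda^{3/2}}{N\,Z_B\sqrt{2\pi\kappa}}\ \exp\Big(Nf+\frac{\Phi_*}2\Big)\Big(1+\sum_{j=1}^{L-1}\frac{A_j}{N^j}+O(N^{-L})\Big)\ }
\ee
\emph{holds uniformly as $N\to\infty$, for every $L\geq1$. Here $\lambda=N/(N+k)$ exactly, and the $A_j$ are analytic functions of $(\lambda,\tau,\tau')$.}
\medskip

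It follows that for large $N$ the partition function has no zeros in this neighbourhood. By Cauchy's formula, every derivative of $N^{-1}\log Z$ with respect to the moduli converges to the corresponding derivative of $f$. Every term in the $1/N$ expansion of $\log Z$ is analytic. So there is no phase transition of any order, as a function of the temperature, the angular potential or $\lambda$.

\subsection{Limits and checks}\label{sec:limits}

\paragraph{The Virasoro case.} For $N=2$ we have $2e_2(K)=(\Tr K)^2-\Tr K^2$. Using \eqref{KW}, \eqref{weyl} and $W_{pm,pn}=\pm e^{2\pi i(nx-my)}$, equation \eqref{exact} becomes
\be
Z=\tfrac12\big[Z_c(pp')-Z_c(p'/p)\big]~,\qquad Z_c(R)=\sqrt{2R}\,Z_B\sum_{m,n}e^{-2\pi RQ(m,n)}~.
\ee
This is the known expression for the Virasoro minimal models as a difference of two compact bosons \cite{DSZ}.

\paragraph{Weak coupling.} First fix $N$ and send $k\to\infty$. By \eqref{KW}, $\Tr K=pZ_B+O(1)$. The norm of $K$ is bounded, so $\Tr K^j=O(p)$. Newton's identities give $e_N(K)=(pZ_B)^N/N!+O(p^{N-1})$, and therefore
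\be\label{fixedN}
Z=\frac{\sqrt N}{N!}\,(pZ_B)^{N-1}\big(1+O(1/k)\big)~.
\ee
This is the free boson partition function of \cite{BCH}, with its normalization.

Now take the limits in the other order. For small $z=e^\mu$, $\Phi$ is a convergent power series in $z$, and the relation $\lambda=zZ_B-z^2\int g^2+\dots$ can be inverted. So $f+\log\lambda$ is analytic at $\lambda=0$, with
\be\label{small}
f=\log\frac{eZ_B}{\lambda}-\frac\lambda2\sum_{m,n}e^{-2\pi Q(m,n)}+O(\lambda^2)~.
\ee
The first term agrees with \eqref{fixedN}. The free boson answer is thus the dilute limit of the Fermi gas.

\paragraph{Low and high temperature.} Take $\beta_L=\beta_R=\beta\to\infty$ at fixed $\lambda$. Put $\mu=\beta(\varepsilon-\frac1{12})$, with $\varepsilon$ in a small interval around $\lambda^2/4$. By \eqref{triple}, $e^\mu g$ is $e^{\beta(\varepsilon-s^2)}$ times a factor which is bounded for $|s|\le\frac12$, and is exponentially close to one on any smaller interval. Up to exponentially small terms, $\Phi$ is then a standard Fermi integral, with Sommerfeld expansion
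\be
\int_{-\infty}^\infty ds\,\log\big(1+e^{\beta(\varepsilon-s^2)}\big)=\frac43\beta\varepsilon^{3/2}+\frac{\pi^2}{6\beta\sqrt\varepsilon}+O(\beta^{-3})~.
\ee
The convex function $\Phi/\lambda-\mu$ has its minimum at $\varepsilon\to\lambda^2/4$. This gives the first line of
\be\label{lowhigh}
f=\begin{cases}\dfrac{(1-\lambda^2)\beta}{12}+\dfrac{\pi^2}{3\lambda^2\beta}+O(\beta^{-3})~,&\beta\to\infty~,\\[3mm]
\dfrac{\pi^2(1-\lambda^2)}{3\beta}+\dfrac{\beta}{12\lambda^2}+O(\beta^{3})~,&\beta\to0~.\end{cases}
\ee
The second line follows from modular invariance. The leading terms are the vacuum energy and the Cardy formula. The factor $e^{\Phi_*/2}/Z_B$ in \eqref{main} adds $\beta(\lambda^3-1)/12$ to $\log Z$ at large $\beta$, which correctly reproduces the $O(1)$ part of \eqref{c}.

At low temperature the full theory has thus reduced to non-relativistic fermions in one dimension, the picture found for the light primaries in \cite{GGR}. At fixed $\lambda$ the entropy vanishes linearly, as $2\pi^2NT/3\lambda^2$. The behaviour $\frac N2\log(T/\lambda^2)$ of \cite{BCH} belongs to the dilute regime. Indeed, at low temperature the correction displayed in \eqref{small} is of order $\lambda/\sqrt T$.

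\paragraph{Strong coupling.} Consider case (E) with $\delta=1-\lambda\to0$, and put $w=e^{-\mu_*}$. Equation \eqref{triple} implies $\int\log g=0$, so
\be
\delta=\int\frac{w}{w+g}~,\qquad \lambda f=\delta\mu_*+\int\log\Big(1+\frac wg\Big)~.
\ee
The only zero of $g$ is at $s=t=\frac12$, where $g\approx4\pi^2|\eta|^4\,|(t-\frac12)+\tau(s-\frac12)|^2$. As $w\to0$, both integrals are therefore asymptotic to $(Z_B^2/2\pi)\,w\log(1/w)$. Solving for $w$ gives
\be
Nf=k\left[2\log Z_B+\log\frac{e\log(1/\delta)}{2\pi\delta}+o(1)\right].
\ee
The dependence on $\tau$ is that of $2k\approx c$ non-compact bosons. Free boson thermodynamics thus appears at both ends of the range of couplings.

\subsection{Density of states}\label{sec:spec}

We now work in case (R), along a sequence with $N/p=\lambda+O(1/N)$. Put $\hat c=1-\lambda^2$ and $F=f-\hat c(\beta_L+\beta_R)/24$. Then \eqref{main} says that
\be\label{F}
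\log\Tr e^{-\beta_LL_0-\beta_R\bar L_0}=NF(\beta_L,\beta_R)-\log N+O(1)~,
\ee
where the remainder is holomorphic and bounded near each point of the quadrant $\beta_L,\beta_R>0$. By unitarity, $F$ is convex, non-negative and non-increasing in each variable. Modular invariance turns $F\ge0$ into
\be\label{cardy}
f\ \ge\ \frac{\pi^2\hat c}6\Big(\frac1{\beta_L}+\frac1{\beta_R}\Big)~,
\ee
so $F$ diverges at the boundary of the quadrant.

We first show that the Hessian of $F$ is positive definite everywhere, by an argument in the spirit of Marcinkiewicz's theorem. Suppose that it vanishes in a direction $(v_L,v_R)$ at some point. The line in this direction meets the boundary of the quadrant, so $F$ is not affine along it. Its Taylor series along the line therefore has a first non-linear term $\gamma u^m$, with $\gamma\neq0$ and $m\ge3$. Let $Y$ be $v_LL_0+v_R\bar L_0$ minus its thermal mean. For small complex $u$, \eqref{F} gives
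\be
\log\langle e^{-uY}\rangle=N\gamma u^m+O(Nu^{m+1})+O(u^2)~.
\ee
Hence $\langle Y^2\rangle=O(1)$, so $\langle\exp(-i\xi N^{-1/m}Y)\rangle\to1$ for all real $\xi$. But the same formula gives the limit $\exp(\gamma(i\xi)^m)$, a contradiction. In particular, the specific heat is a strictly positive multiple of $N$ at every temperature.

For $h,\bar h>0$ define
\be\label{entropy}
\CS(h,\bar h)=\min_{\beta_L,\beta_R>0}\big[\beta_Lh+\beta_R\bar h+F(\beta_L,\beta_R)\big]~.
\ee
The bracket diverges at the boundary and at infinity, so it has a unique, non-degenerate minimum. Thus $\CS$ is positive, real analytic and strictly concave for all $h,\bar h>0$.

In the ensemble at this minimum, \eqref{F} shows that $L_0$ and $\bar L_0$ have means $Nh+O(1)$ and $N\bar h+O(1)$, and variances $O(N)$. By Chebyshev's inequality, a window of half-width $C\sqrt N$ carries at least half the probability once the constant $C$ is large enough. The Boltzmann weight varies by a factor $e^{O(\sqrt N)}$ across the window. Therefore
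\be
\log\#\big\{\text{states with }|L_0-Nh|,\ |\bar L_0-N\bar h|\le C\sqrt N\big\}=N\CS(h,\bar h)+O(\sqrt N)~.
\ee
There is no transition in the microcanonical ensemble either. In particular, nothing singular happens at the black hole threshold $h=\hat c/24$.

\section{Consequences for AdS$_3$ Higher Spin Gravity}\label{sec:grav}

We can now compare the exact answer with the classical geometries. A non-negative, non-increasing and strictly convex function on the quadrant cannot vanish. So $F>0$, and \eqref{cardy} is strict. For $h,\bar h\ge\hat c/24$, inserting this in \eqref{entropy} gives
\be
\CS(h,\bar h)>2\pi\sqrt{\frac{\hat c}6\Big(h-\frac{\hat c}{24}\Big)}+2\pi\sqrt{\frac{\hat c}6\Big(\bar h-\frac{\hat c}{24}\Big)}~.
\ee
At every mass and spin of order $N$, the Bekenstein-Hawking entropy of BTZ accounts for an exponentially small fraction of the states.

The reason is visible in a variational form of the free energy. In case (E),
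\be\label{var}
\lambda f=\max_{0\le\nu\le1,\ \int\nu=\lambda}\ \int\big[\nu\log g-\nu\log\nu-(1-\nu)\log(1-\nu)\big]~.
\ee
Indeed, the integrand is at most $\log(1+e^{\mu_*}g)-\mu_*\nu$, with equality only for
\be\label{nu}
\nu=\nu_*\equiv\frac{e^{\mu_*}g}{1+e^{\mu_*}g}~.
\ee

Consider the trial state in which $\nu=1$ on the strip $|s|<\lambda/2$ and $\nu=0$ elsewhere. This is the Fermi sea which describes the trivial representation in Chern-Simons theory \cite{Douglas}. By \eqref{triple}, $\int_0^1dt\,\log g=2\pi\im\tau\,(\frac1{12}-s^2)$ for $|s|<\frac12$. The trial value of $Nf$ is therefore $2\pi N\hat c\,\im\tau/12$, which is exactly minus the classical action of thermal AdS.

In coordinates centred on the zero of $g$, the sign in \eqref{gF} becomes $(-1)^{mn+m+n}$, which is $SL(2,\ZZ)$ invariant. Modular transformations of $\tau$ then act on $g$ by linear maps of the torus. The images of the strip consequently reproduce the actions of all the $SL(2,\ZZ)$ black holes, with BTZ corresponding to $|t|<\lambda/2$.

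Maximizing over the strips alone would give the Hawking-Page phase diagram. But the strips are extreme points of a convex set on which the functional \eqref{var} is strictly concave. The unique maximum \eqref{nu} is never one of them, and it varies analytically with $\tau$.

The function $\nu_*$ also determines which primaries dominate. Take $\beta_L=\beta_R=\beta$. The terms of \eqref{ysum}, together with $dx$, then define a probability measure on $(a,b,x)$ whose marginal on $(\Lambda_+,\Lambda_-)$ is the thermal distribution. Let $\varphi$ be a smooth real function of period one, and insert $\exp\big(\xi\sum_i\varphi((a_i+x)/p)\big)$ with $\xi$ real. This multiplies $K$ by the diagonal matrix $\Op(e^{\xi\varphi(s)})$, so the leading symbol becomes $e^{\xi\varphi}g$. It still has property (P), and the leading order estimates of the appendices apply unchanged. The resulting $f$ is analytic in $\xi$, with derivative $\lambda^{-1}\int\varphi\,\nu_*$ at $\xi=0$. By Chernoff's bound, $N^{-1}\sum_i\varphi(a_i/p)$ converges in probability to this value.

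Thus, up to a rigid rotation, the $N$ components of $(\Lambda_++\hat\rho)/p$ are distributed on the circle with density
\be
\varrho(s)=\frac1\lambda\int_0^1dt\,\nu_*(s,t)~.
\ee
As $T\to0$, the analysis of section \ref{sec:limits} shows that $\nu_*$ tends to the strip $|s|<\lambda/2$, and $\varrho$ to the step function of the vacuum. As $T\to\infty$ the strip becomes $|t|<\lambda/2$ and $\varrho$ becomes uniform. This is the triangular Young diagram which \cite{GGR} found to be typical. At every finite temperature $0<\varrho<1/\lambda$. The density neither develops a gap nor saturates its upper bound, so the Gross-Witten-Wadia and Douglas-Kazakov mechanisms are both absent.

The label $\Lambda_+$ of a light state has been identified with the holonomy data of a bulk conical defect \cite{CGGR}. It is then natural to regard $\nu_*$ as describing the continuous family of solutions between AdS and BTZ that was anticipated in \cite{BCH}. This last step is an interpretation, since we have not constructed such bulk solutions.

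\section{Discussion}\label{sec:disc}

The question of thermal phase transitions in the 't Hooft limit of the $\CW_N$ minimal models has a negative answer at every coupling $0<\lambda<1$. The free energy is \eqref{intro}, its corrections are given by \eqref{main}, and the density of states is \eqref{entropy}. Light primaries, heavy primaries and descendants did not have to be treated separately. Together they make up an ideal gas on the torus of boundary conditions of a Dirac fermion, and the subtraction of null states becomes the exclusion principle for this gas.

Our error estimates hold for $\lambda$ and the moduli in compact sets. Temperatures which scale with $N$, and long Lorentzian times, need a separate analysis, although \eqref{exact} remains exact there. We have not treated higher spin chemical potentials, higher genus surfaces, or the three dimensional Chern-Simons matter theories also discussed in \cite{BCH}.

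Finally, \eqref{intro} gives a sharp test for any proposed bulk completion of the duality. Its action at order $1/G_N$ must reproduce a specific function of $\lambda$ and $\tau$. In \eqref{var} the term linear in $\nu$ accounts for the known geometries, and the entropy of mixing is the part which still needs a gravitational explanation.

\appendix

\section{Semiclassical determinants}\label{app:det}

We need a Szeg\H o-type expansion, of a kind familiar in the theory of Toeplitz operators \cite{BG}. Since our symbols may be complex, we give a direct proof.

\medskip\noindent
\emph{Let $\sigma_\hbar(s,t)=\sigma_0+\hbar\sigma_1+\dots$ be smooth in $\hbar\in[0,1]$ and on the torus, and suppose that $\sigma_0$ avoids $(-\infty,0]$. Then, for every $L\geq1$ and large $p=1/\hbar$,}
\be\label{szego}
\det\Op(\sigma_\hbar)=\exp\Big(\sum_{j=0}^{L}p^{1-j}d_j+O(p^{-L})\Big)~,\qquad d_0=\int\log\sigma_0~,\quad d_1=\int\frac{\sigma_1}{\sigma_0}~.
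\ee
\emph{The $d_j$ are independent of $x,y$, and are holomorphic in any parameter on which $\sigma_\hbar$ depends holomorphically. The error is uniform in $x,y$ and over compact families of such symbols.}
\medskip

We use three facts about smooth symbols $\alpha$ and $\gamma$, whose Fourier coefficients decay faster than any power.
\begin{enumerate}
\item Since the $W_{m,n}$ are unitary, the norm of $\Op(\alpha)$ is at most the sum of the moduli of the Fourier coefficients of $\alpha$. Also $\Op(\alpha)^\dagger=\Op(\bar\alpha)$.
\item By \eqref{weyl}, $\Tr\Op(\alpha)=p\int\alpha+O(p^{-\infty})$.
\item By \eqref{weyl}, $\Op(\alpha)\Op(\gamma)=\Op(\alpha\star\gamma)$, where $\alpha\star\gamma$ is smooth in $(\hbar,s,t)$ and $\int\alpha\star\gamma=\int\alpha\gamma$. Taylor expanding the phase in \eqref{weyl} gives $\alpha\star\gamma=\sum_{j\le L}\hbar^jB_j(\alpha,\gamma)+O(\hbar^{L+1})$, with the error measured in the Fourier norm of item 1. The $B_j$ are bidifferential operators, $B_0$ is the product, and $B_1$ is a multiple of the Poisson bracket.
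\end{enumerate}

For $0\le\xi\le1$ let $\alpha=1-\xi+\xi\sigma_\hbar$. Its leading term $\alpha_0$ never vanishes. We can therefore solve $\alpha\star\gamma=1+O(\hbar^{L+1})$ recursively for $\gamma=\sum_{j\le L}\hbar^j\gamma_j$. Each $\gamma_j$ is a polynomial in $1/\alpha_0$, $\xi$, the $\sigma_i$ and their derivatives. The Poisson bracket of $\alpha_0$ with $1/\alpha_0$ vanishes, so
\be
\gamma_0=\frac1{\alpha_0}~,\qquad\gamma_1=-\frac{\xi\sigma_1}{\alpha_0^2}~.
\ee
For large $p$ it follows that $\Op(\alpha)$ is invertible, with inverse $\Op(\gamma)+O(\hbar^{L+1})$, uniformly in $\xi$. Then
\be
\partial_\xi\log\det\Op(\alpha)=\Tr\big[\Op(\sigma_\hbar-1)\Op(\alpha)^{-1}\big]=p\int(\sigma_\hbar-1)\,\gamma+O(p^{-L})~.
\ee
The first two orders of the integrand are $\partial_\xi\log\alpha_0+\hbar\,\partial_\xi(\xi\sigma_1/\alpha_0)$. Integrating over $\xi$ from $0$ to $1$ proves \eqref{szego}.

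To obtain \eqref{grand}, take $\sigma_\hbar=1+zg_\hbar$ with $z=e^\mu$. Then $d_0=\Phi$, and by \eqref{symbol}
\be\label{d1}
d_1=\int\frac{z\,(\frac12g+\CD g)}{1+zg}~.
\ee
Let $D_1=\partial_s-\tau\partial_t$ and $D_2=\partial_s+\tau'\partial_t$. By \eqref{g}, $g$ is the product of $e^{-\pi\omega s^2}$, a holomorphic function of $t+\tau s$, and a holomorphic function of $t-\tau's$. The last two factors are annihilated by $D_1$ and $D_2$ respectively. So $D_1D_2\log g=-2\pi\omega$ away from the zeros of $g$, and by continuity
\be
\frac{D_1g\,D_2g}{4\pi\omega}=g\,\CD g+\frac{g^2}2
\ee
everywhere. For $G$ holomorphic near the range of $g$, integrating $\int G(g)\,\CD g$ by parts now gives
\be
\int\big(G(g)+gG'(g)\big)\,\CD g=-\frac12\int g^2G'(g)~.
\ee
Choose $G(g)=g^{-1}\log(1+zg)$, which is regular at $g=0$. This yields
\be
\int\frac{z\,\CD g}{1+zg}=\frac12\int\Big[\log(1+zg)-\frac{zg}{1+zg}\Big]~.
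\ee
Substituting in \eqref{d1}, we find $d_1=\Phi/2$, as stated in \eqref{grand}.

\section{The fugacity integral}\label{app:saddle}

We evaluate
\be\label{contour}
e_N(K)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,z^{-N}\det(1+zK)~,\qquad z=e^{\mu_*+i\theta}~,
\ee
for parameters near a physical base point $(\lambda_0,\tau_0,\tau_0')$. At the base point $\kappa=\kappa_0>0$ and $\re(1+e^{\mu_*}g)\geq1$. By continuity, we can choose $\theta_0>0$ and a neighbourhood of the base point such that
\be
\re(1+zg)\ge\tfrac12~,\qquad\re\Phi''(\mu_*+i\theta)\ge\tfrac12\kappa_0\qquad\text{for }|\theta|\le\theta_0~.
\ee

On the arc $|\theta|\le\theta_0$ we may use \eqref{grand}. The integrand is
\be
e^{Nf}\exp\Big(pS(\theta)+\tfrac12\Phi(\mu_*+i\theta)+\dots\Big)~,\qquad S(\theta)=\Phi(\mu_*+i\theta)-\Phi_*-i\lambda\theta~.
\ee
Here $S(0)=S'(0)=0$, $S''(0)=-\kappa$ and $\re S\le-\kappa_0\theta^2/4$. Rescale $\theta$ by $p^{-1/2}$ and Taylor expand. The Gaussian bound controls the remainders uniformly, and the arc contributes
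\be\label{arc}
\frac{e^{Nf+\Phi_*/2}}{\sqrt{2\pi p\kappa}}\,\big(1+O(1/p)\big)~.
\ee
The correction has a complete expansion in $1/p$, since odd powers of $\theta$ integrate to zero. Its coefficients are polynomials in $1/\kappa$ and in the values and derivatives of $\Phi,\Phi_2,\dots$ at $\mu_*$, so they are analytic.

On the rest of the circle $1+zg$ may vanish, but we only need an upper bound. At the base point, (P) gives for $\theta_0\le|\theta|\le\pi$
\be\label{strict}
\int\log|1+zg|=\frac12\int\log\big|1+2z\re g+z^2|g|^2\big|<\Phi_*~.
\ee
The inequality follows by comparison with \eqref{Phireal}. It is strict because $z$ is not positive and $\re g>0$ almost everywhere.

The functions
\be
H_\varepsilon(\theta)=\frac12\int\log\big(\varepsilon+|1+zg|^2\big)
\ee
are continuous, and decrease to the left side of \eqref{strict} as $\varepsilon\downarrow0$. The open sets $\{H_\varepsilon<\Phi_*\}$ thus increase and cover the compact range of $\theta$, so one of them covers it. Fix that $\varepsilon$. After shrinking the neighbourhood of the base point, there is a constant $\Delta>0$ with $H_\varepsilon\le\re\Phi_*-\Delta$ throughout.

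The operator $\varepsilon+(1+zK)^\dagger(1+zK)$ has a smooth symbol with positive leading term $\varepsilon+|1+zg|^2$. So \eqref{szego} applies to it, and
\be
|\det(1+zK)|^2\le\det\big(\varepsilon+(1+zK)^\dagger(1+zK)\big)=e^{2pH_\varepsilon+O(1)}~.
\ee
The rest of the circle is therefore smaller than \eqref{arc} by a factor $O(\sqrt p\,e^{-p\Delta})$.

All these estimates are uniform in $x$ and $y$, and the coefficients do not depend on them. Inserting \eqref{arc} in \eqref{exact} and setting $p=N/\lambda$ gives \eqref{main}.

\end{document}
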